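\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.15in]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Lup}{L^{\mathrm{up}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\T}{\mathsf{T}}
\newcommand{\Rset}{\mathcal R}
\newcommand{\Pset}{\mathcal P}
\newcommand{\Fset}{\mathcal F}
\newcommand{\Hset}{\mathcal H}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cor}{Cor}
\DeclareMathOperator{\Jn}{Join}

\begin{document}

\title[Spectral bounds at every index]
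{Spectral Bounds at Every Index: A Brouwer--Haemers Theorem for the Up-Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Write $\lambda_m(K)$ for the $m$th largest eigenvalue of the up-Laplacian $\Lup_{k-1}(K)$ of a
$k$-dimensional simplicial complex, and $d_m(K)$ for its $m$th largest ridge degree. We prove
that, for all $k,m\ge1$, a complex with at least $m$ facets satisfies
\[
  \lambda_m(K)\ge d_m(K)-m+k+1
\]
if and only if it lies outside three explicit families. This extends the Brouwer--Haemers
theorem from graphs to every dimension. Gupta proved the case $m=2$ and gave a counterexample
for $m=3$. Up to coning, that counterexample is the only one at its index.

For $2\le m\le d_m(K)$ we show that equality forces one of two configurations around the ridges
of maximum degree, and that both configurations attain the bound.

For larger indices the optimal bound is no longer linear. If $2\le j\le k$, we prove that
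$\lambda_m(K)\ge k+1-j$ as soon as $d_m(K)\ge(j!\,m)^{1/j}+6jk^2$, and this threshold is sharp
up to the additive constant. For each $k$ and $m$, these results determine the best lower
bound on $\lambda_m$ implied by $d_m\ge d$, for all but fewer than $6k^4$ values of $d$.
\end{abstract}

\maketitle

\section{Introduction}

A graph with several vertices of large degree has several large Laplacian eigenvalues. The
precise statement is the inequality $\lambda_m\ge d_m-m+2$. It is due to Grone and
Merris~\cite{GroneMerris} for $m=1$, to Li and Pan~\cite{LiPan} for $m=2$, and to
Guo~\cite{Guo} for $m=3$. Guo conjectured the general case, and Brouwer and
Haemers~\cite{BrouwerHaemers} proved it, the only exception being the complete graph on $m$
vertices together with isolated vertices.

Let $K$ be a finite $k$-dimensional simplicial complex, where $k\ge1$. We call its $k$-faces
facets and its $(k-1)$-faces ridges. Let $\lambda_1(K)\ge\lambda_2(K)\ge\cdots$ be the
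eigenvalues of $\Lup_{k-1}(K)$, and let $d_1(K)\ge d_2(K)\ge\cdots$ count the facets through
the individual ridges. We ask three things. Which complexes satisfy the analogue of the
Brouwer--Haemers inequality? What structure does equality force? What is the best bound when
the index exceeds the degree?

\smallskip
\noindent\emph{The inequality at every index.}
The analogue in question is
\begin{equation}\label{eq:BH}
  \lambda_m(K)\ \ge\ d_m(K)-m+k+1 .
\end{equation}
Duval and Reiner~\cite{DuvalReiner} proved it for $m=1$. Gupta~\cite{Gupta} proved it for $m=2$
when $K$ has at least two facets, and observed that the cone over a $3$-cycle violates it for
$m=3$. Other recent comparisons of this spectrum with face degrees, such
as~\cite{Huang,Lew,ZhangSongFan}, concern upper bounds for sums of eigenvalues. We know of no
earlier proof of a general bound of the form~\eqref{eq:BH} with $m\ge3$ and $k\ge2$.

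Theorem~\ref{thm:main} settles~\eqref{eq:BH} for all $k$ and $m$. A complex with at least $m$
facets violates it exactly when its facets form
\begin{itemize}[leftmargin=1.6em]
\item an iterated cone over the complete graph on $m\ge3$ vertices;
\item $m\ge4$ facets of a $(k+1)$-simplex; or
\item $m-1\ge3$ facets of a $(k+1)$-simplex and one pendant facet.
\end{itemize}
Even these complexes miss the bound by at most one. Nothing is lost by assuming $m$ facets,
since otherwise $\lambda_m(K)=0$.

Like Gupta, we compress the down-Laplacian to the span of the signed indicator vectors of
ridge stars. For two stars this gives a $2\times2$ problem. For $m$ stars the resulting matrix
need not be diagonally dominant, and the main work, in Section~\ref{sec:compression}, is to
show that it is positive semidefinite. We split its quadratic form into contributions from
link graphs, from pairs of ridges, and from triples of ridges. Links of codimension-two faces
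are also used, in a different way, in~\cite{ZhangSongFan}.

\smallskip
\noindent\emph{Equality.}
For graphs, Brouwer and Haemers gave examples of equality, among them complete graphs with
pendant edges, and Greaves, Munemasa and Peng~\cite{GMP} studied the equality problem in
detail. Theorem~\ref{thm:equality} shows that, if $2\le m\le d_m(K)$ and equality holds
in~\eqref{eq:BH}, then $d_1(K)=d_m(K)$ and the stars of any $m$ ridges of maximum degree form
one of two complexes. The first is a cone over the graph example. The second is a join, and
for $m\ge3$ it has no counterpart among graphs.

\smallskip
\noindent\emph{Indices larger than the degree.}
Let $\Lambda_k(m,d)$ be the infimum of $\lambda_m(K)$ over all $k$-dimensional complexes with
$d_m(K)\ge d$. In Section~\ref{sec:large} we prove
\[
  \Lambda_k(m,d)=
  \begin{cases}
    d-m+k+1, & m\le d,\\[2pt]
    k+1-j, & m>\binom{d+j-2}{j-1}\ \text{ and }\ d\ge(j!\,m)^{1/j}+6jk^2\quad(2\le j\le k),\\[2pt]
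    0, & m>\binom{d+k-1}{k}.
  \end{cases}
\]
Thus the linear bound is followed by a staircase whose steps occur near $m=d^j/j!$. We do not
determine the exact positions of the later steps. The proof uses the polynomial method of Yu
and Zhao~\cite{YuZhao} for joints, which Chao and Yu~\cite{ChaoYu} connected with partial
shadows of set families.

\section{Preliminaries}

Complexes are finite and need not be pure. We write $K_k$ for the set of facets and
$\sigma+u$ for $\sigma\cup\{u\}$. The \emph{link} of a ridge $\sigma$ is
$\lk\sigma=\{u\notin\sigma:\sigma+u\in K_k\}$, and its \emph{degree} is $d(\sigma)=|\lk\sigma|$.
The sequences $\lambda_m(K)$ and $d_m(K)$ are continued by zeros. For a symmetric matrix $A$,
we denote its $m$th largest eigenvalue by $\lambda_m(A)$ and its principal submatrix on
$\Fset$ by $A[\Fset]$. The all-ones matrix is $J$.

Orient every subset of the vertex set, whether or not it is a face; for a set with at most one
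element an orientation is just a sign. Let $[A:W]=\pm1$ be the coefficient of $A$ in the
boundary of $W$, where $A\subset W$ and $|W|=|A|+1$. Two distinct sets $A,A'$ of equal size are
\emph{adjacent} if $|A\setminus A'|=1$, and \emph{distant} otherwise. The \emph{sign} of an
adjacent pair is
\[
  \eps(A,A')=[A\cap A':A]\,[A\cap A':A'] .
\]
We use these notions both for facets and for ridges.

Let $B$ be the boundary matrix, with rows indexed by ridges and columns by facets, and put
\[
  L=\Lup_{k-1}(K)=BB^{\T},\qquad B^{\T}B=(k+1)I+S .
\]
The entry $S_{F,F'}$ is $\eps(F,F')$ for adjacent facets and zero otherwise. As $BB^{\T}$ and
$B^{\T}B$ have the same nonzero eigenvalues,
\begin{equation}\label{eq:shift}
  \lambda_m(K)=k+1+\lambda_m(S)\qquad(m\le|K_k|).
\end{equation}
So~\eqref{eq:BH} says that $\lambda_m(S)\ge d_m(K)-m$. Adding a fixed set of new vertices to
every facet, listed first in the orientation, does not change $S$. We shall often use
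interlacing in the form $\lambda_m(S)\ge\lambda_m(S[\Fset])$.

The next two lemmas are elementary; versions of them appear in~\cite{Gupta}.

\begin{lemma}\label{lem:sign}
Let $A,A'$ be adjacent $r$-sets, and put $\eta=A\cap A'$ and $W=A\cup A'$.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2.6em]
\item $\eps(A,A')=-[A:W][A':W]$.
\item A set adjacent to both $A$ and $A'$ contains $\eta$ or lies in $W$. The product of the
three pairwise signs is $1$ in the first case and $-1$ in the second.
\item A family of pairwise adjacent $r$-sets has a common $(r-1)$-subset or lies in one
$(r+1)$-set.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) says that the coefficient of $\eta$ in $\partial\partial W$ vanishes. The common
neighbours of $A,A'$ are the sets $\eta+u$ with $u\notin W$ and the sets $W\setminus\{v\}$ with
$v\in\eta$. The two sign products follow from the definition of $\eps$ and from (a),
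respectively. A common neighbour of the first kind is never adjacent to one of the second
kind, which gives (c).
\end{proof}

A \emph{substar} of a ridge $\sigma$ is a set $\Fset$ of facets containing $\sigma$. Its
\emph{fan vector} $y$ has $y_F=[\sigma:F]$ on $\Fset$ and vanishes elsewhere. On the coordinates
in $\Fset$ we have $S[\Fset]=yy^{\T}-I$. The fan vector of the whole star is denoted by
$y_\sigma$; it is row $\sigma$ of $B$. Two distinct ridges lie in at most one common facet.

\begin{lemma}\label{lem:outside}
Let $\Fset$ be a substar of $\sigma$ with fan vector $y$, and let $U$ be a facet not containing
$\sigma$. Then $U$ is adjacent to at most two members of $\Fset$, and $|(Sy)_U|\le1$.
\end{lemma}

\begin{proof}
If $U$ is adjacent to $\sigma+v$, then $U\setminus\sigma$ has two elements and $v$ is one of
them. If $U$ has two neighbours $F,F'$ in $\Fset$, then Lemma~\ref{lem:sign}(b) gives
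$\eps(U,F)\eps(U,F')y_Fy_{F'}=-1$, so their contributions to $(Sy)_U$ cancel.
\end{proof}

\begin{lemma}\label{lem:least}
Let $\Fset$ be a set of $m$ facets.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2.6em]
\item If each member shares at most $j$ of its ridges with other members, then
$S[\Fset]\succeq-jI$.
\item If $\Fset$ contains pairwise disjoint substars $\Fset_1,\dots,\Fset_p$, where $p\ge0$, then
\[
  \lambda_m(S[\Fset])\ \ge\ 1-m+\sum_{i=1}^p(|\Fset_i|-2).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For $z$ supported on $\Fset$, the unshared ridges contribute at least $(k+1-j)\|z\|^2$ to
$\|Bz\|^2$. This proves (a). For (b), subtract from $S[\Fset]$ the positive semidefinite matrices
$y_iy_i^{\T}$, where $y_i$ is the fan vector of $\Fset_i$. By Lemma~\ref{lem:outside}, every
absolute row sum of the remainder is at most $2p-1+m-\sum_i|\Fset_i|$. Gershgorin's theorem
finishes the proof.
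\end{proof}

The graph theorem will be used only in the boundary case $d_m(K)=m-1$.

\begin{theorem}[Brouwer--Haemers~\cite{BrouwerHaemers}]\label{thm:graph}
Let $G$ be a graph on at least $m$ vertices. Unless $G$ is a complete graph on $m$ vertices
together with isolated vertices, $\lambda_m(G)\ge d_m(G)-m+2$.
\end{theorem}

\section{Ridge stars and a positive semidefinite compression}\label{sec:compression}

In this section $\Rset$ is a set of $m$ ridges, each of degree exactly $d$. Define
\[
  Z=\bigl(L^2-(d-m+k+1)L\bigr)[\Rset].
\]
For $x\in\R^{\Rset}$ and $y=\sum_{\sigma\in\Rset}x_\sigma y_\sigma$ we have
\begin{equation}\label{eq:Zform}
  \|y\|^2=x^{\T}L[\Rset]x,\qquad y^{\T}Sy-(d-m)\|y\|^2=x^{\T}Zx .
\end{equation}
By the Courant--Fischer theorem,
\begin{equation}\label{eq:criterion}
  L[\Rset]\succ0\ \text{ and }\ Z\succeq0\quad\Longrightarrow\quad\lambda_m(S)\ge d-m .
\end{equation}
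Our aim is to verify both conditions when $d\ge m$.

\subsection{The entries of the compression}

An adjacent pair of $k$-sets is \emph{filled} if its union is a facet, and \emph{hollow}
otherwise. Put $a_{\sigma\tau}=1$ for a filled pair and $a_{\sigma\tau}=0$ for a hollow pair. For
ridges $\sigma,\tau$ put $r_{\sigma\tau}=|\lk\sigma\cap\lk\tau|$.

When $|\sigma\setminus\tau|=2$ we use the following notation:
\begin{equation}\label{eq:distance2}
\begin{gathered}
  \sigma=\pi\cup\{u_1,u_2\},\qquad \tau=\pi\cup\{v_1,v_2\},\qquad
  \rho_{il}=\pi\cup\{u_i,v_l\},\\
  \eps_{il}=\eps(\sigma,\rho_{il})\,\eps(\rho_{il},\tau).
\end{gathered}
\end{equation}
The four sets $\rho_{il}$ are the common neighbours of $\sigma$ and $\tau$. Let
$p_l,q_i\in\{0,1\}$ record whether $\sigma+v_l$ and $\tau+u_i$, respectively, are facets. Thus
$a_{\sigma\rho_{il}}=p_l$ and $a_{\tau\rho_{il}}=q_i$.

\begin{lemma}\label{lem:entries}
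The diagonal entries of $Z$ equal $d(m-1)$, and
\[
  Z_{\sigma\tau}=
  \begin{cases}
    \eps(\sigma,\tau)\bigl(r_{\sigma\tau}-(d+m-2)a_{\sigma\tau}\bigr), & |\sigma\setminus\tau|=1,\\
    \eps_{11}(p_1-p_2)(q_1-q_2), & |\sigma\setminus\tau|=2,\\
    0, & |\sigma\setminus\tau|\ge3 .
  \end{cases}
\]
In the second case $\eps_{il}=(-1)^{i+l}\eps_{11}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:sign}(a), $L_{\sigma\rho}=-\eps(\sigma,\rho)a_{\sigma\rho}$ for adjacent ridges,
and $L_{\sigma\rho}=0$ for distant ones. For $\sigma\in\Rset$, row $\sigma$ of $L$ has diagonal
entry $d$ and exactly $kd$ other nonzero entries. Hence $(L^2)_{\sigma\sigma}=d^2+kd$, which gives
the diagonal of $Z$.

Let $\sigma,\tau$ be adjacent, with sign $\eps$. We evaluate $\sum_\rho L_{\sigma\rho}L_{\rho\tau}$
by Lemma~\ref{lem:sign}(b). The terms $\rho=\sigma,\tau$ contribute $-2d\eps a_{\sigma\tau}$. The
common neighbours containing $\sigma\cap\tau$ contribute $\eps r_{\sigma\tau}$. Each of the $k-1$
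common neighbours inside $\sigma\cup\tau$ contributes $-\eps a_{\sigma\tau}$. Subtracting
$(d-m+k+1)L_{\sigma\tau}$ gives the first case.

If $|\sigma\setminus\tau|=2$, then $Z_{\sigma\tau}=\sum_{i,l}\eps_{il}p_lq_i$. The sign product on
$\sigma,\rho_{1l},\rho_{2l}$ is $-1$, and on $\tau,\rho_{1l},\rho_{2l}$ it is $1$. Hence
$\eps_{1l}=-\eps_{2l}$, and symmetrically $\eps_{i1}=-\eps_{i2}$. In the last case there is no
common neighbour.
\end{proof}

\subsection{Splitting the quadratic form}

For the rest of the section assume $d\ge m$, and put $e=d-m+1\ge1$. Fix $x\in\R^{\Rset}$.
Reversing the orientation of a ridge negates the corresponding row and column of $Z$, so in
estimating $x^{\T}Zx$ we may assume that $x\ge0$. Call an adjacent pair \emph{positive} or
\emph{negative} according to its sign in these orientations. Give each pair in $\Rset$ the weight
\[
  w_{\sigma\tau}=
  \begin{cases}
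    -2, & \text{positive and filled},\\
    -1, & \text{negative and hollow},\\
    \phantom{-}1, & \text{negative and filled},\\
    \phantom{-}0, & \text{positive and hollow, or distant}.
  \end{cases}
\]
All sums over pairs below are over unordered pairs. Let $\nu$ be the sum of $x_\sigma x_\tau$
over the negative filled pairs in $\Rset$.

For a $(k-1)$-set $\eta$, the members of $\Rset$ containing $\eta$ form a \emph{pencil} if there
are at least two of them. Each adjacent pair lies in exactly one pencil. For a pencil $\Pset$,
with $h=m-|\Pset|$, define
\[
  \Phi_{\Pset}=\sum_{\{\sigma,\tau\}\subseteq\Pset}
  \Bigl((d-h)(x_\sigma^2+x_\tau^2)+2(Z_{\sigma\tau}-hw_{\sigma\tau})x_\sigma x_\tau\Bigr).
\]
For a distant pair $\{\sigma,\tau\}\subseteq\Rset$, and for a triple $\kappa\subseteq\Rset$ that
lies in no pencil, define
\[
  \Psi_{\sigma\tau}=(e+1)(x_\sigma^2+x_\tau^2)+2Z_{\sigma\tau}x_\sigma x_\tau,\qquad
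  \Theta_\kappa=\sum_{\{\sigma,\tau\}\subset\kappa}
  \bigl(x_\sigma^2+x_\tau^2+2w_{\sigma\tau}x_\sigma x_\tau\bigr).
\]
A pair in $\Pset$ belongs to $h$ such triples, and a distant pair belongs to $m-2=d-(e+1)$ of
them. Every pair therefore contributes $d(x_\sigma^2+x_\tau^2)+2Z_{\sigma\tau}x_\sigma x_\tau$ in
total, and
\begin{equation}\label{eq:split}
  x^{\T}Zx=\sum_{\Pset}\Phi_{\Pset}+\Omega_1+\Omega_2 .
\end{equation}
Here $\Omega_1$ is the sum of $\Theta_\kappa$ over the triples lying in a $(k+1)$-set, and
$\Omega_2$ is the sum of all $\Psi_{\sigma\tau}$ and of all $\Theta_\kappa$ for which $\kappa$
contains a distant pair. By Lemma~\ref{lem:sign}, each $\Theta_\kappa$ is counted exactly once.

\begin{lemma}[Pencils]\label{lem:pencil}
Let $\nu_{\Pset}$ be the part of $\nu$ coming from pairs in $\Pset$. Then
$\Phi_{\Pset}\ge4\nu_{\Pset}$. If all entries of $x$ are positive and $\Phi_{\Pset}=0$, then $x$
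is constant on $\Pset=\{\eta+v:v\in V_0\}$ and one of the following holds.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.6em]
\item All pairs in $\Pset$ are positive and filled, and the sets $\lk(\eta+v)\setminus V_0$ are
pairwise disjoint.
\item $\Pset$ is a single negative hollow pair, and its two members have the same link.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $n=|\Pset|$ and index $\Pset$ by $V_0$. Set $\xi_v=[\eta:\eta+v]\,x_v$, so that
$\xi_u\xi_v=\eps(u,v)x_ux_v$. Let $A$ be the adjacency matrix of the graph of filled pairs on
$V_0$, let $\delta_v$ be the degree of $v$ in the complementary graph, and put
\[
  P=(n-1)I-A\succeq0,\qquad O_v=\lk(\eta+v)\setminus V_0 .
\]
Then $d-h=n-1+e$, $|O_v|=e+h+\delta_v$, and $r_{uv}=(A^2)_{uv}+|O_u\cap O_v|$. Let $h_{uv}=h$ for a
negative pair and $h_{uv}=0$ for a positive pair. Lemma~\ref{lem:entries} and the table of
weights give
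\[
  Z_{uv}-hw_{uv}=\eps(u,v)\bigl(r_{uv}-h_{uv}-(2n+e-3)A_{uv}\bigr).
\]
The matrix $P^2+(e-1)P$ has diagonal entries $(n-1)(d-h)-\delta_v$ and off-diagonal entries
$(A^2)_{uv}-(2n+e-3)A_{uv}$. Consequently
\begin{equation}\label{eq:pencil}
  \Phi_{\Pset}=\|P\xi\|^2+(e-1)\xi^{\T}P\xi+\sum_v\delta_v\xi_v^2
  +2\sum_{\{u,v\}}\bigl(|O_u\cap O_v|-h_{uv}\bigr)\xi_u\xi_v .
\end{equation}

Suppose first that all pairs are positive. Then $\nu_{\Pset}=0$ and every term
in~\eqref{eq:pencil} is nonnegative. If they all vanish and $x$ has positive entries, then all
$\delta_v$ are zero, the $O_v$ are disjoint, and $(nI-J)\xi=P\xi=0$. This is (i), with $x$ constant.

Now suppose that some pair is negative. Order the vertices of $K$, and obtain $O'_v$ from $O_v$ by
deleting its $h$ smallest elements. The elements of $O_u\cap O_v$ deleted from $O_u$ form an
initial segment of $O_u\cap O_v$, and so do those deleted from $O_v$. One segment contains the
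other, so
\[
  |O_u\cap O_v|-h\ \le\ |O'_u\cap O'_v|\ \le\ |O_u\cap O_v| .
\]
Use the left inequality for negative pairs, where $\xi_u\xi_v\le0$, and the right one for positive
pairs. Since $|O'_v|=e+\delta_v$, the last two sums in~\eqref{eq:pencil} total at least
\[
  \Bigl\|\sum_v\xi_v\mathbf 1_{O'_v}\Bigr\|^2-e\|\xi\|^2\ \ge\ -e\|\xi\|^2 .
\]
It follows that
\[
  \Phi_{\Pset}\ \ge\ \|(P-I)\xi\|^2+(e+1)\,\xi^{\T}(P-I)\xi .
\]
The sign $[\eta:\eta+v]$ divides $V_0$ into two nonempty classes, and the positive pairs are those
inside a class. Each $v$ thus lies in at most $n-2$ positive pairs, and
\[
  \xi^{\T}(P-I)\xi=(n-2)\sum_vx_v^2-2\sum_{\text{positive filled}}x_ux_v+2\nu_{\Pset}
  \ \ge\ 2\nu_{\Pset}.
\]
Hence $\Phi_{\Pset}\ge4\nu_{\Pset}$. If $n\ge3$, a member of a smallest class lies in fewer than
$n-2$ positive pairs, so the last display is strict when $x$ has positive entries. For such $x$,
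the equation $\Phi_{\Pset}=0$ therefore forces $n=2$ and a hollow pair. In that case
$\Phi_{\Pset}=(d-h)(x_u-x_v)^2+2(d-r_{uv})x_ux_v$, which gives $x_u=x_v$ and (ii).
\end{proof}

\begin{lemma}[Triples in a simplex]\label{lem:simplex}
One has $\Omega_1\ge-2\nu$.
\end{lemma}

\begin{proof}
Let $W$ be a $(k+1)$-set containing $t\ge3$ members of $\Rset$. If $W$ is not a facet, all weights
inside $W$ are at least $-1$, so each $\Theta_\kappa$ inside $W$ is nonnegative.

Let $W$ be a facet. Divide the $t$ ridges into two classes by the sign $[\sigma:W]$. By
Lemma~\ref{lem:sign}(a), a pair has weight $1$ inside a class and weight $-2$ across the classes.
Let $\alpha,\beta$ be the sums of $x$ on the classes, and let $Q$ be the sum of $x_\sigma^2$ over
both. The triples inside $W$ contribute
\[
  (t-2)\bigl((t-2)Q+(\alpha-\beta)^2-2\alpha\beta\bigr).
\]
Since $2\alpha\beta\le(\alpha+\beta)^2/2\le tQ/2$, this is nonnegative for $t\ge4$. It is also
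nonnegative if a class is empty. In the remaining case the classes are $\{\rho\}$ and
$\{\sigma,\tau\}$, and the contribution is $2(x_\rho-x_\sigma-x_\tau)^2-2x_\sigma x_\tau$. The pair
$\{\sigma,\tau\}$ is negative and filled, and it determines $W$. Summing over $W$ proves the lemma.
\end{proof}

\begin{lemma}[Distant pairs]\label{lem:distant}
At least one of the following holds.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2.6em]
\item $x^{\T}Zx\ge6x_\rho x_{\rho'}$ for some $\rho,\rho'\in\Rset$.
\item $\Omega_2\ge0$. Moreover, if $\Omega_2=0$ and all entries of $x$ are positive, then every
distant pair in $\Rset$ can be labelled as in~\eqref{eq:distance2} so that $p_1=p_2=q_1=1$,
$\rho_{11}\in\Rset$, and $\eps(\sigma,\rho_{11})=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a pair \emph{active} if its weight is negative. An adjacent pair is active exactly when
$\eps(\sigma,\rho)=2a_{\sigma\rho}-1$, and its weight is then $-(1+a_{\sigma\rho})$. A \emph{wedge}
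with \emph{base} $\{\sigma,\tau\}$ and \emph{apex} $\rho$ is a triple in $\Rset$ such that
$\{\sigma,\tau\}$ is distant and the other two pairs are active. A wedge has only one base.

A triple $\kappa$ that contains a distant pair and is not a wedge has at most one active pair.
Hence $\Theta_\kappa\ge2\sum x_\sigma^2$, the sum being over the members of $\kappa$ that lie in no
active pair of $\kappa$. For each such $\sigma$, give a \emph{bonus} of $x_\sigma^2$ to every distant
pair of $\kappa$ containing $\sigma$. These bonuses total at most $\Theta_\kappa$. Let
$T_{\sigma\tau}$ be the sum of $\Psi_{\sigma\tau}$, the forms $\Theta$ of the wedges with base
$\{\sigma,\tau\}$, and the bonuses received by this pair. Then
$\Omega_2\ge\sum T_{\sigma\tau}$.

Fix a distant pair and write $s=x_\sigma$, $t=x_\tau$. Note that
$\Psi_{\sigma\tau}\ge2s^2+2t^2+2Z_{\sigma\tau}st$. Every third member of $\Rset$ that is not an apex
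over this pair supplies a bonus of $s^2$ or $t^2$. If there is no wedge over the pair, then
$T_{\sigma\tau}\ge s^2+t^2$, because $|Z_{\sigma\tau}|\le1$.

Assume there is a wedge, and use the notation~\eqref{eq:distance2}. An apex $\rho_{il}$ must satisfy
\begin{equation}\label{eq:apex}
  \eps_{il}=(2p_l-1)(2q_i-1).
\end{equation}
Call $(b,c)=(1+p_l,1+q_i)$ the \emph{type} of its wedge. Minimizing over the apex coordinate gives
$\Theta\ge2s^2+2t^2-\frac12(bs+ct)^2$. The resulting lower bounds are
\begin{equation}\label{eq:wedges}
\begin{array}{c|cccc}
  \text{type} & (2,2) & (2,1) & (1,2) & (1,1)\\ \hline
  \rule{0pt}{2.8ex}\text{bound} & -4st & \frac32t^2-2st\ge-\frac23s^2
  & \frac32s^2-2st\ge-\frac23t^2 & 0
\end{array}
\end{equation}

\medskip
\noindent\textbf{Case 1. $p_1\ne p_2$ and $q_1\ne q_2$.}
Label so that $p_1=q_1=1$. The right side of~\eqref{eq:apex} is then $(-1)^{i+l}$. Since a wedge
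exists, Lemma~\ref{lem:entries} gives $\eps_{11}=1$ and $Z_{\sigma\tau}=1$. Each type occurs at most
once, so
\[
  T_{\sigma\tau}\ \ge\ \tfrac43(s^2+t^2)-2st\ \ge\ \tfrac13(s^2+t^2).
\]

\medskip
\noindent\textbf{Case 2. $p_1=p_2$ or $q_1=q_2$.}
Interchanging $\sigma$ and $\tau$ if necessary, assume $p_1=p_2$. Then $Z_{\sigma\tau}=0$. Since
$\eps_{i1}=-\eps_{i2}$, condition~\eqref{eq:apex} allows at most one apex for each $i$, hence at most
two wedges. If none has type $(2,2)$, then~\eqref{eq:wedges} gives
$T_{\sigma\tau}\ge\frac23(s^2+t^2)$.

Otherwise label so that $\rho=\rho_{11}$ is an apex of type $(2,2)$. Then $p_1=p_2=q_1=1$ and
$\eps(\sigma,\rho)=\eps_{11}=1$. All earlier estimates were strictly positive for $s,t>0$. So the
second assertion of (b) will follow once the following three subcases give nonnegative totals.

\smallskip
\noindent\emph{Subcase 2.1: there is no second wedge.} Then $T_{\sigma\tau}\ge2(s-t)^2$.

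\smallskip
\noindent\emph{Subcase 2.2: there is a second wedge and $q_2=1$.}
By~\eqref{eq:apex} its apex is $\rho'=\rho_{22}$. The pair $\{\rho,\rho'\}$ is distant, and it is the
base of two wedges of type $(2,2)$, with apexes $\sigma$ and $\tau$. It therefore belongs to this
same subcase, and the distant pairs of this subcase are matched in couples. For each couple,
\[
  T_{\sigma\tau}+T_{\rho\rho'}\ \ge\ 8(s^2+t^2+x_\rho^2+x_{\rho'}^2)-8(s+t)(x_\rho+x_{\rho'})\ \ge\ 0 .
\]

\smallskip
\noindent\emph{Subcase 2.3: there is a second wedge and $q_2=0$.}
Its apex is $\rho'=\rho_{21}$ and its type is $(2,1)$. Before bonuses,
$T_{\sigma\tau}\ge2s^2-6st+\frac72t^2$. If $m\ge5$, there is a bonus of $s^2$ or $t^2$, which turns the
right side into $3(s-t)^2+\frac12t^2$ or $\frac12(2s-3t)^2$.

If $m=4$, we verify (a) directly. The ridges $\sigma,\rho,\rho'$ lie in the facet $\sigma+v_1$, and
the two pairs containing $\sigma$ are positive. Thus $\{\rho,\rho'\}$ is negative and filled, and
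$Z_{\rho\rho'}=d+2-r_{\rho\rho'}\ge3$, since a filled pair has $r_{\rho\rho'}\le d-1$. Every entry of
$Z$ is at least $-(d+2)$, and $Z_{\sigma\tau}=0$. Hence
\[
  x^{\T}Zx\ \ge\ 3d\|x\|^2-2(d+2)(s+t)(x_\rho+x_{\rho'})+6x_\rho x_{\rho'}
  \ \ge\ (d-4)\|x\|^2+6x_\rho x_{\rho'},
\]
and $d\ge m=4$.
\end{proof}

\subsection{Positivity and the singular configurations}

\begin{definition}[Corona and join]\label{def:extremal}
Let $d\ge m$. Attach $d-m+1$ pendant edges to each vertex of a complete graph on $m$ vertices, and
add a fixed set of $k-1$ new vertices to every edge. The resulting sets are the facets of the
\emph{corona} $\Cor_k(m,d)$.

If $2\le m\le k+1$, let $\sigma_1,\dots,\sigma_m$ be distinct $k$-subsets of a $(k+1)$-set $W$, and
let $u_1,\dots,u_d$ be distinct vertices outside $W$. The sets $\sigma_i+u_l$ are the facets of the
\emph{join} $\Jn_k(m,d)$.
\end{definition}

\begin{proposition}\label{prop:psd}
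If $d\ge m$, then $L[\Rset]\succ0$ and $Z\succeq0$. If also $m\ge2$ and $x^{\T}Zx=0$ for some
$x\ne0$, then all $|x_\sigma|$ are equal, and the facets containing members of $\Rset$ form a copy of
$\Cor_k(m,d)$ or of $\Jn_k(m,d)$.
\end{proposition}

\begin{proof}
The matrix $L[\Rset]$ is strictly diagonally dominant with positive diagonal. Fix $x$ and reorient so
that $x\ge0$. Alternative (a) of Lemma~\ref{lem:distant} gives $x^{\T}Zx\ge0$ at once. Under
alternative (b), equation~\eqref{eq:split} reads
\begin{equation}\label{eq:nonneg}
  x^{\T}Zx=2\nu+\sum_{\Pset}(\Phi_{\Pset}-4\nu_{\Pset})+(\Omega_1+2\nu)+\Omega_2 ,
\end{equation}
and every summand is nonnegative. Thus $Z\succeq0$.

Suppose that $m\ge2$, $x\ne0$ and $x^{\T}Zx=0$. If some $x_\sigma$ were zero, the first assertion for
$\Rset\setminus\{\sigma\}$ would give $y^{\T}Sy\ge(d-m+1)\|y\|^2$ with $y\ne0$,
contradicting~\eqref{eq:Zform}. So all entries of $x$ are positive, alternative (a) is impossible,
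and every summand in~\eqref{eq:nonneg} vanishes. In particular there is no negative filled pair.
By Lemma~\ref{lem:sign}(b), no facet contains three members of $\Rset$. Also, every pencil satisfies
(i) or (ii) of Lemma~\ref{lem:pencil}.

Suppose there is a distant pair, labelled as in Lemma~\ref{lem:distant}(b). The pencil through the
positive pair $\{\sigma,\rho_{11}\}$ satisfies (i). The vertex $v_2$ lies in both $\lk\sigma$ and
$\lk\rho_{11}$, since $p_2=q_1=1$. The disjointness in (i) therefore forces
$\rho_{12}=(\sigma\cap\rho_{11})+v_2$ to belong to $\Rset$. But then the facet $\tau+u_1$ contains
$\tau,\rho_{11},\rho_{12}$, a contradiction.

Thus the members of $\Rset$ are pairwise adjacent, and $x$ is constant. If $\Rset$ is a pencil, then
(i) gives the corona and (ii) gives the join with $m=2$. Otherwise $m\ge3$ and $\Rset$ lies in a
$(k+1)$-set that is not a facet. All pairs are then hollow, so all pencils satisfy (ii). The members
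of $\Rset$ have a common link, and we obtain the join.
\end{proof}

\section{The \texorpdfstring{$m$th}{m-th} largest up-Laplacian eigenvalue}\label{sec:main}

Two further estimates are needed for the range $d_m(K)<m$.

\begin{lemma}\label{lem:twostars}
If two ridges $\sigma,\tau$ have degree at least $d\ge1$, then $\lambda_{2d-1}(S)\ge-2$. If they are
distant, then $\lambda_{2d-1}(S)\ge-1$.
\end{lemma}

\begin{proof}
If they are adjacent, at least $2d-1$ facets contain $\sigma\cap\tau$. Each of these has only two
ridges containing $\sigma\cap\tau$, so Lemma~\ref{lem:least}(a) applies with $j=2$.

If they are distant, their stars are disjoint. Choose $d$ facets from each. The corresponding
principal submatrix of $S+I$ has two positive semidefinite diagonal blocks and an off-diagonal block
$C$. Facets $F\supset\sigma$ and $F'\supset\tau$ are adjacent exactly when $W=\sigma\cup\tau$ has $k+2$
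elements and contains both, and then $C_{F,F'}=-[F:W][F':W]$. So $C$ has rank at most one, and the
quadratic form of this submatrix is nonnegative on a subspace of codimension at most one.
\end{proof}

\begin{lemma}\label{lem:onesimplex}
If $m$ ridges of degree at least $d\ge2$ lie in one $(k+1)$-set $W$, then $\lambda_m(S)\ge d-m$.
\end{lemma}

\begin{proof}
No facet other than $W$ contains two of these ridges. By interlacing we may delete facets other than
$W$ until all $m$ degrees equal $d$. Orient the ridges so that $[\sigma:W]=1$. Put $a=1$ if $W$ is a
facet and $a=0$ otherwise. Then $L[\Rset]=(d-a)I+aJ\succ0$. By Lemma~\ref{lem:entries}, the matrix
$Z-a(m-1)J$ has diagonal entries $(d-a)(m-1)$ and off-diagonal entries $a(d-1)-r_{\sigma\tau}$. As
$0\le r_{\sigma\tau}\le d-a$, it is diagonally dominant. Hence $Z\succeq0$, and~\eqref{eq:criterion}
applies.
\end{proof}

\begin{theorem}\label{thm:main}
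Let $k,m\ge1$, and let $K$ be a finite $k$-dimensional simplicial complex with at least $m$ facets.
Then
\[
  \lambda_m\bigl(\Lup_{k-1}(K)\bigr)\ \ge\ d_m(K)-m+k+1
\]
unless one of the following holds.
\begin{enumerate}[label=\textup{(E\arabic*)},leftmargin=3.2em]
\item $m\ge3$, and $K_k=\{\eta\cup\{u,v\}:u,v\in V_0,\ u\ne v\}$ for disjoint sets $\eta,V_0$ with
$|\eta|=k-1$ and $|V_0|=m$.
\item $m\ge4$, and $K_k$ consists of $m$ subsets of one $(k+2)$-set.
\item $m\ge4$, and $K_k$ consists of $m-1$ subsets of one $(k+2)$-set and one further facet adjacent
to exactly one of them.
\end{enumerate}
The inequality fails by exactly one in cases \textup{(E1)} and \textup{(E2)}, and by a positive amount
less than one in case \textup{(E3)}.
\end{theorem}

\begin{proof}
Put $d=d_m(K)$. By~\eqref{eq:shift}, the inequality says that $\lambda_m(S)\ge d-m$. For $d\le1$
it follows from Lemma~\ref{lem:least}(b) with $p=0$. Assume $d\ge2$, and let $\Rset$ be a set of $m$
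ridges of degree at least $d$.

\medskip
\noindent\textbf{Case 1. $d\ge m$.}
Keep every facet that contains two or more members of $\Rset$. Each $\sigma\in\Rset$ lies in at most
$m-1$ of these. For each $\sigma$, keep further facets through $\sigma$ until exactly $d$ have been
kept; the added facets contain no other member of $\Rset$. Let $H$ be the complex generated by the
facets kept. Proposition~\ref{prop:psd} and~\eqref{eq:criterion} apply to $H$, and interlacing gives
$\lambda_m(S)\ge d-m$.

\medskip
\noindent\textbf{Case 2. $d=m-1$.}
We need $\lambda_m(S)\ge-1$. As $2d-1\ge m$, Lemma~\ref{lem:twostars} gives this if $\Rset$ contains a
distant pair. Lemma~\ref{lem:onesimplex} gives it if $\Rset$ lies in a $(k+1)$-set. By
Lemma~\ref{lem:sign}(c), we may assume that $\Rset=\{\eta+v:v\in V_0\}$.

The facets containing $\eta$ correspond to the edges of a graph $G$ with $d_m(G)\ge m-1$, and the
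submatrix of $S$ on these facets is the matrix $S$ of $G$. Theorem~\ref{thm:graph} gives the required
bound unless the edges of $G$ are precisely the pairs in $V_0$. In that situation either (E1) holds or
there is a facet $U\not\supset\eta$.

Suppose $U$ exists, and orient faces by listing $\eta$ first. The vectors $y=\sum_v\xi_vy_{\eta+v}$
with $\sum_v\xi_v=0$ form a space of dimension $m-1$. Since the complete graph has Laplacian $mI-J$,
they satisfy $\|y\|^2=m\|\xi\|^2$ and $y^{\T}Sy=(m-2)\|y\|^2$. Lemma~\ref{lem:outside} gives
$|(Sy)_U|\le\sum_v|\xi_v|\le\|y\|$. If $z$ is obtained from $y$ by placing $t$ in coordinate $U$, then
\[
  z^{\T}(S+I)z\ \ge\ (m-1)\|y\|^2-2|t|\,\|y\|+t^2\ \ge\ 0 .
\]
These vectors $z$ form a space of dimension $m$, so $\lambda_m(S)\ge-1$.

\medskip
\noindent\textbf{Case 3. $3\le d\le m-2$.}
If $m=d+2$, then $m\le2d-1$ and Lemma~\ref{lem:twostars} applies. Let $m\ge d+3$. If there are disjoint
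substars of sizes $d$ and $3$, extend their union to a set of $m$ facets. Lemma~\ref{lem:least}(b)
then gives $\lambda_m(S)\ge1-m+(d-2)+1=d-m$.

Two stars share at most one facet. So if there are no such substars, then all members of $\Rset$ have
degree $3$, and every two of them lie in a common facet. They cannot have a common $(k-1)$-subset,
because each would then have degree at least $m-1>3$. Hence they lie in a $(k+1)$-set, and
Lemma~\ref{lem:onesimplex} applies.

\medskip
\noindent\textbf{Case 4. $d=2$ and $m\ge4$.}
Suppose that $\lambda_m(S)<2-m$. Then $\lambda_m(S[\Fset])<2-m$ for every set $\Fset$ of $m$ facets. By
Lemma~\ref{lem:least}(b), no ridge lies in three facets. Lemma~\ref{lem:sign} now shows that every
family of pairwise adjacent facets lies in a $(k+2)$-set, and that
\begin{equation}\label{eq:diamond}
  \text{the common neighbours of two adjacent facets are pairwise adjacent.}
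\end{equation}

Let $\Fset$ be any set of $m$ facets. By Gershgorin's theorem, some $F_0\in\Fset$ is adjacent to all the
others. By~\eqref{eq:diamond}, the others split into cliques with no adjacencies between them. Suppose
all these cliques have at most $m-3$ members. Let $z$ equal $2$ at $F_0$ and $1$ elsewhere, and let $A$
be the entrywise absolute value of $S[\Fset]$. Then $Az\le(m-2)z$ entrywise, so the spectral radius of
$S[\Fset]$ is at most $m-2$, a contradiction. Thus every $\Fset$ is either a clique, or a clique of size
$m-1$ with one pendant facet. If $|K_k|=m$, this is (E2) or (E3).

Let $|K_k|>m$. If all facets are pairwise adjacent, then $S=I-J$ for suitable orientations, by
Lemma~\ref{lem:sign}(a), and $\lambda_m(S)=1$, a contradiction. Otherwise choose $\Fset$ containing a
nonadjacent pair. It consists of a clique $\mathcal C$ and a facet $U$ whose only neighbour in
$\mathcal C$ is $F_0$. Replace $F_0$ by a facet $U'\notin\Fset$. The new set has a member adjacent to all
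its others, and this member can only be $U'$. Two members of $\mathcal C\setminus\{F_0\}$ now have $F_0$
and $U'$ as common neighbours, so $F_0$ and $U'$ are adjacent by~\eqref{eq:diamond}. A second
application, to $F_0$ and $U'$, makes $U$ adjacent to the members of $\mathcal C\setminus\{F_0\}$. This is
again a contradiction.

\medskip
It remains to examine the exceptions. In (E1) we have $d=m-1$. The boundary matrix of the complete
graph has rank $m-1$, so $\lambda_m(S)=-2=d-m-1$. In (E2) and (E3) no ridge has degree above two, and at
least $\binom{m-1}2+1\ge m$ ridges have degree two. Thus $d=2$. For suitable orientations, $-S$ is the
adjacency matrix of a complete graph on $m$ vertices, or of a complete graph on $m-1$ vertices with a
pendant edge. The spectral radius is $m-1$ in the first case. By the Perron--Frobenius theorem, it lies
strictly between $m-2$ and $m-1$ in the second.
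\end{proof}

\begin{remark}
There are no exceptions for $m\le2$, so Theorem~\ref{thm:main} contains the bounds of Duval--Reiner and
Gupta. For $m=3$ and $k=2$, the family (E1) is the counterexample of~\cite{Gupta}. The condition
$d_m(K)\ge m$ guarantees $m$ facets and excludes all three families, so in that range~\eqref{eq:BH}
holds with no further hypothesis.
\end{remark}

\begin{theorem}[Equality]\label{thm:equality}
Let $d\ge m$. The complexes $\Cor_k(m,d)$ and, for $2\le m\le k+1$, $\Jn_k(m,d)$ satisfy $d_m=d$ and
$\lambda_m=d-m+k+1$.

Conversely, suppose that $d=d_m(K)\ge m\ge2$ and $\lambda_m(K)=d-m+k+1$. Then $d_1(K)=d$, and for any
$m$ ridges of degree $d$, the union of their stars is a copy of $\Cor_k(m,d)$ or of $\Jn_k(m,d)$.
\end{theorem}

\begin{proof}
Both complexes have $m$ ridges of degree $d$ and none of larger degree. The Laplacian of the graph
underlying the corona is the sum of a matrix of rank $m-1$ and the Laplacian of a disjoint union of
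stars with $d-m+1$ edges each. Its $m$th eigenvalue is therefore at most $d-m+2$. Thus
$\lambda_m(S)\le d-m$, and Theorem~\ref{thm:main} gives equality. For the join, orient the $\sigma_i$ so
that $[\sigma_i:W]=1$, and list $u_l$ last. Then
\[
  S=I_m\otimes J_d-J_m\otimes I_d .
\]
Its eigenvalues are $d$ with multiplicity $m-1$, then $d-m$, and otherwise $0$ or $-m$. Hence
$\lambda_m(S)=d-m$.

For the converse, let $\Rset$ be any $m$ ridges of degree at least $d$, and form $H$ as in Case~1 above.
The fan vectors $y_\sigma$ of $H$, extended by zero to $K_k$, span a space of dimension $m$ on which the
Rayleigh quotient of $S$ is at least $d-m=\lambda_m(S)$. This space contains a nonzero vector
$y=\sum x_\sigma y_\sigma$ orthogonal to the first $m-1$ vectors of an orthonormal eigenbasis of $S$.
Such a vector must satisfy $Sy=(d-m)y$. Hence $x^{\T}Zx=0$ for $H$. By Proposition~\ref{prop:psd}, $H$ is
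a corona or a join, and we may scale so that all $|x_\sigma|=1$.

Suppose some $\sigma\in\Rset$ lies in a facet $U\notin H$. Then $U$ contains no other member of $\Rset$.
We have $|(Sy_\sigma)_U|=d$, so Lemma~\ref{lem:outside} gives $|(Sy)_U|\ge d-(m-1)>0$. This contradicts
$y_U=0$. Thus $H$ contains the whole star of each member of $\Rset$, and these members have degree
exactly $d$. Since $\Rset$ may be chosen to contain a ridge of maximum degree, $d_1(K)=d$.
\end{proof}

\section{Indices larger than the degree}\label{sec:large}

We begin with a bound on incidences between two set families. Chao and Yu~\cite{ChaoYu} bounded the
number of sets in the family $\Fset$ below, proving conjectures of Bollob\'as and Eccles, and they also
proved joints theorems with multiplicities. We need to count each set with the weight $t_F$, and we
include a proof of this form. The vanishing argument and the idea of balancing the vanishing orders are
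due to Yu and Zhao~\cite{YuZhao}; the passage from sets to lines by a generic projection is
from~\cite{ChaoYu}.

\begin{lemma}\label{lem:joints}
Let $1\le j\le k$, and let $\Hset$ be a family of $N$ sets of size $k$. Let $\Fset$ be a finite family of
$(k+1)$-sets such that each $F\in\Fset$ contains $t_F\ge j+1$ members of $\Hset$. Then
\[
  \sum_{F\in\Fset}t_F\ \le\ N\,(j!\,N)^{1/j}.
\]
\end{lemma}

\begin{proof}
Assume $\Fset\ne\varnothing$, and put $n=j+1$ and $T=\sum_Ft_F$. Among the nonempty subfamilies of $\Fset$,
choose one maximizing the ratio of $\sum t_F$ to the number of members of $\Hset$ that it covers. It
suffices to prove the lemma for this subfamily and the members it covers. So we may assume that $\Fset$
covers $\Hset$, and that each $\Fset'\subseteq\Fset$ covers at least $\sum_{F\in\Fset'}t_FN/T$ members.

By the weighted form of Hall's theorem, there are numbers $b_{F\sigma}\ge0$, indexed by the incidences
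$\sigma\subset F$, with
\[
  \sum_Fb_{F\sigma}=1\quad(\sigma\in\Hset),\qquad \sum_\sigma b_{F\sigma}=t_FN/T\quad(F\in\Fset).
\]
Choose them to minimize $\sum b_{F\sigma}^2$. The constraints are linear, so the Karush--Kuhn--Tucker
conditions provide real numbers $a_F,c_\sigma$ with $b_{F\sigma}=\max(a_F-c_\sigma,0)$. For each $F$, let
$\Hset_F$ consist of $n$ members $\sigma\subset F$ of $\Hset$ with the smallest values of $b_{F\sigma}$. Their
average is at most $N/T$, and hence
\begin{equation}\label{eq:amgm}
  \prod_{\sigma\in\Hset_F}b_{F\sigma}\le(N/T)^n .
\end{equation}

Identify the vertices with distinct real numbers, and put $P_A(X)=\prod_{v\in A}(X-v)$. For each $F$, the
polynomials $P_\sigma$ with $\sigma\subset F$ and $|\sigma|=k$ are linearly independent. Choose a linear map
$\varphi$ from the polynomials of degree at most $k+1$ to $\R^n$ such that the vectors $\varphi(P_\sigma)$,
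$\sigma\in\Hset_F$, form a basis for every $F$; a generic map has this property. Put $o_F=\varphi(P_F)$. If
$\sigma\in\Hset_F$, then the points
\[
  o_{\sigma+u}=\varphi(XP_\sigma)-u\,\varphi(P_\sigma)
\]
are distinct and lie on a line $\ell_\sigma$ with direction $\varphi(P_\sigma)$.

Let $D$ be a positive integer, and put
\[
  \alpha_F=\lceil Da_F\rceil,\qquad \gamma_\sigma=\lfloor Dc_\sigma\rfloor,\qquad
  \beta_{F\sigma}=\max(\alpha_F-\gamma_\sigma,0).
\]
Then $Db_{F\sigma}\le\beta_{F\sigma}\le Db_{F\sigma}+2$. We claim that
\begin{equation}\label{eq:count}
  \sum_F\prod_{\sigma\in\Hset_F}\beta_{F\sigma}\ \ge\ \binom{D+n-1}{n}.
\end{equation}
At $o_F$ use affine coordinates whose axes are the lines $\ell_\sigma$, $\sigma\in\Hset_F$.
If~\eqref{eq:count} fails, a dimension count gives a nonzero polynomial $g$ on $\R^n$, of degree less than
$D$, with the following property. At each $o_F$, its Taylor coefficient with exponents $(\omega_\sigma)$
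vanishes whenever $\omega_\sigma<\beta_{F\sigma}$ for all $\sigma\in\Hset_F$.

Let $\mu_F$ be the order of vanishing of $g$ at $o_F$, and choose $F$ minimizing $\mu_F-\alpha_F$. A nonzero
Taylor term of degree $\mu_F$ at $o_F$ has $\omega_\sigma\ge\beta_{F\sigma}\ge\alpha_F-\gamma_\sigma$ for some
$\sigma\in\Hset_F$. Differentiate $g$ in each of the other coordinates as often as that coordinate occurs in
this term. The derivative $g'$ so obtained is not identically zero on $\ell_\sigma$, and its order is
$\mu_F-\omega_\sigma\le\mu_F-\alpha_F+\gamma_\sigma$. For every $F'\in\Fset$ containing $\sigma$, it vanishes at
$o_{F'}$ to order at least
\[
  \mu_{F'}-\mu_F+\alpha_F-\gamma_\sigma\ \ge\ \alpha_{F'}-\gamma_\sigma ,
\]
and hence to order at least $\beta_{F'\sigma}$. Thus $g'$ has at least $\sum_{F'}\beta_{F'\sigma}\ge D$ zeros on
$\ell_\sigma$, counted with multiplicity. This exceeds its degree, and~\eqref{eq:count} follows.

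Divide~\eqref{eq:count} by $D^n$ and let $D\to\infty$. With~\eqref{eq:amgm} and $|\Fset|\le T/n$, we obtain
$(T/n)(N/T)^n\ge1/n!$. This is the inequality $T^j\le j!\,N^{j+1}$.
\end{proof}

\begin{theorem}\label{thm:stairs}
Let $K$ be a finite $k$-dimensional simplicial complex, and let $2\le j\le k$. If
\[
  d_m(K)\ \ge\ (j!\,m)^{1/j}+6jk^2 ,
\]
then $\lambda_m(K)\ge k+1-j$.
\end{theorem}

\begin{proof}
Put $d=d_m(K)$, $\zeta=(j!\,m)^{1/j}$ and $\theta=k+1-j$, and suppose that $\lambda_m(K)<\theta$. Let $\Hset$ be
the set of ridges of degree at least $4k$, and put $N=|\Hset|$. Note that $N\ge m$.

Let $\Pi$ be the orthogonal projection onto the eigenspaces of $L$ with eigenvalue below $\theta$. Column
$\sigma$ of $L-d(\sigma)I$ has squared norm $k\,d(\sigma)$. For $\sigma\in\Hset$, the spectral theorem therefore
gives $k\,d(\sigma)\ge(d(\sigma)-\theta)^2\,\Pi_{\sigma\sigma}$. Since $d(\sigma)-\theta\ge\frac34d(\sigma)$, we get
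$\Pi_{\sigma\sigma}\le2k/d(\sigma)\le\frac12$. Hence
\[
  m\ >\ \tr(I-\Pi)\ \ge\ m\Bigl(1-\frac{2k}d\Bigr)+\frac{N-m}2 ,
\]
that is, $N<m(1+4k/d)$.

Let $t_F$ be the number of members of $\Hset$ in a facet $F$. We have $4k\le d$ and $\zeta\le d$, and
$(1+u)^{3/2}\le1+2u$ for $0\le u\le1$. So Lemma~\ref{lem:joints} yields
\[
  \sum_{F:\,t_F>j}t_F\ \le\ m\zeta\Bigl(1+\frac{4k}d\Bigr)^{3/2}\ \le\ m(\zeta+8k).
\]
On the other hand, $\sum_Ft_F\ge md$. The number of facets with $1\le t_F\le j$ is therefore at least
\[
  \frac{m(d-\zeta-8k)}{j}\ \ge\ m(6k^2-4k)\ \ge\ 4k^2m .
\]
Each of them has at most $k$ ridges outside $\Hset$, so it shares such a ridge with at most
$k(4k-2)<4k^2$ other facets. A greedy choice gives $m$ of these facets, no two of which share a ridge
outside $\Hset$. Lemma~\ref{lem:least}(a) now gives $\lambda_m(S)\ge-j$, so $\lambda_m(K)\ge\theta$. This is a
contradiction.
\end{proof}

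\begin{theorem}[The optimal bound]\label{thm:optimal}
Let $k,m,d\ge1$.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2.6em]
\item If $m\le d$, then $\Lambda_k(m,d)=d-m+k+1$.
\item If $2\le j\le k$, $m>\binom{d+j-2}{j-1}$ and $d\ge(j!\,m)^{1/j}+6jk^2$, then $\Lambda_k(m,d)=k+1-j$.
\item If $m>\binom{d+k-1}{k}$, then $\Lambda_k(m,d)=0$.
\end{enumerate}
For fixed $k$ and $m$, fewer than $6k^4$ values of $d$ are not covered by these cases.
\end{theorem}

\begin{proof}
Part (a) follows from Theorems~\ref{thm:main} and~\ref{thm:equality}. For the other two parts we show that
\begin{equation}\label{eq:upper}
  \Lambda_k(m,d)\le k-i\qquad\text{whenever }1\le i\le k\text{ and }m>\binom{d+i-1}{i}.
\end{equation}
Choose $n$ with $\binom{n-1}i<m\le\binom ni$; then $n\ge d+i$. Take all $(i+1)$-subsets of an $n$-set, and add a
fixed set of $k-i$ new vertices to each. The resulting complex has at least $\binom ni\ge m$ ridges of degree
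$n-i\ge d$. The boundary matrix $B_0$ of the complete $i$-dimensional complex has rank $\binom{n-1}i<m$, and
$B^{\T}B=B_0^{\T}B_0+(k-i)I$. This proves~\eqref{eq:upper}. Taking $i=k$ gives (c). Taking $i=j-1$ and using
Theorem~\ref{thm:stairs} gives (b).

If $d$ is not covered, then $\binom{d+j-2}{j-1}<m\le\binom{d+j-1}j$ for some $j$ with $2\le j\le k$, and
\[
  (j!\,m)^{1/j}-j+1\ \le\ d\ <\ (j!\,m)^{1/j}+6jk^2 .
\]
This leaves at most $\sum_{j=2}^kj(6k^2+1)<6k^4$ values of $d$.
\end{proof}

\begin{remark}
The beginning of the first step needs no condition on the size of $d$. Lemma~\ref{lem:twostars}
and~\eqref{eq:upper} give $\Lambda_k(m,d)=k-1$ whenever $d<m\le2d-1$.
\end{remark}

\begin{remark}
The exact positions of the later steps remain open. They are not always given by the binomial coefficients
in~\eqref{eq:upper}. Let $k\ge3$, $n=d+k$ and $m=\binom{n-1}k$. From the complete $k$-dimensional complex on $n$
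vertices, delete the $d$ facets through one ridge $\rho$. Every remaining boundary vanishes at $\rho$, so the
rank of the boundary matrix falls below $m$. There are still $\binom nk-kd-1$ ridges of degree $d$, and this is
at least $m$ when $d$ is large. Thus $\Lambda_k(m,d)=0$ already at $m=\binom{d+k-1}k$.
\end{remark}

\end{document}
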